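\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\Ga}{\Gamma}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\fc}{\mathsf{fcGC}}
\newcommand{\GCor}{\mathsf{GC}^{or}_{N+1}}
\newcommand{\fcor}{\mathsf{fcGC}^{or}_{N+1}}
\newcommand{\Ho}{\mathcal H\mathit{olieb}}
\newcommand{\wHo}{\widehat{\mathcal H\mathit{olieb}}{}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ff}{\mathfrak f}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\Sk}{\mathsf{Sk}}
\newcommand{\For}{\mathsf{For}}
\newcommand{\bd}{\mathbf d}
\newcommand{\dd}{\partial_\hbar}

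\begin{document}
\sloppy

\title{Deformation theory of involutive and quantizable Lie bialgebra properads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dg Lie algebra of homotopy derivations of the properads of involutive even and of quantizable odd Lie bialgebras, with cobracket and bracket of arbitrary degrees $1-c$ and $1-d$. It is an explicit extension of a twisted Kontsevich graph complex. In the even case this corrects a theorem of Merkulov and Willwacher, whose comparison map has an infinite-dimensional kernel in cohomology. For $c+d\neq 2$ we compute the cohomology in degrees $0$ and $1$ completely. The properad is rigid unless $c+d\in\{3,7,11,\dots\}$, and in those cases it has an infinite-dimensional space of unobstructed deformations. For $c+d=2$ we show that rigidity is equivalent to the Drinfeld--Kontsevich conjecture $H^1(\GC_2)=0$.
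\end{abstract}
\maketitle

\section{\bf Introduction}

\subsection{Involutive Lie bialgebras and graph complexes}
Consider Lie bialgebras with cobracket of degree $1-c$ and bracket of degree $1-d$, and put $N:=c+d$. Let $\Ho_{c,d}$ be the minimal resolution of their properad. For $N$ even one can require the bracket to annihilate the image of the cobracket. The resulting \emph{involutive} Lie bialgebras are the ones met in string topology and symplectic field theory, and the minimal resolution $\Ho^\diamond_{c,d}$ of their properad was found in \cite{CMW}. For $N$ odd this requirement is empty. Its substitute is a genus two relation, which defines the \emph{quantizable} odd Lie bialgebras of \cite{KMW}. We denote the minimal resolution built there, and its regradings, by the same symbol $\Ho^\diamond_{c,d}$.

In both cases the differential comes from a Maurer--Cartan element $\Phi^\diamond$ of the oriented graph complex over $\K[[\hbar]]$. There is a morphism of dg Lie algebras
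\[
F\colon \big(\GCor[[\hbar]],[\Phi^\diamond,\ ]\big)\longrightarrow \Der(\wHo^\diamond_{c,d})
\]
to the derivations of the genus completion.

Merkulov and Willwacher proved that $\GCor$ computes the cohomology of $\Der(\wHo_{c,d})$ up to one rescaling class \cite[Theorem 1.2.1]{MW}. For $N$ even they also stated that $F$ is a quasi-isomorphism up to the $\K[[\hbar]]$-multiples of a rescaling class $T$ \cite[Theorem 1.2.2]{MW}. The first theorem has since been extended to wheeled, quasi- and pseudo-Lie bialgebras \cite{Fr1,Fr2}, and $\GCor$ has been identified with Kontsevich's complex as a dg Lie algebra \cite{MWW}. We know of no later treatment of the second theorem, and of no computation of $\Der(\wHo^\diamond_{c,d})$ for $N$ odd.

The second theorem needs a correction. Reparametrizations of $\hbar$ act on the generators of the properad, and they make the non-trivial graph classes $\hbar^j\dd\Phi^\diamond$ exact (see \S\ref{rem:counter}). One of these classes has degree $1$, so the correction decides whether the properad can be rigid. In this paper we prove the correct statement, for both parities of $N$, and use it to compute the cohomology.

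\subsection{Main Theorems}
Our first theorem holds for any homogeneous Maurer--Cartan element $\Phi$ (\S\ref{sec:MC}). Such an element defines a dg properad $\Ho^\Phi_{c,d}$, equal to $\Ho^\diamond_{c,d}$ when $\Phi=\Phi^\diamond$. Let $L$ be the operator which multiplies a graph by its loop order, and set
\[
\fw:=\K[[\hbar]]\,\dd\oplus\K[[\hbar]]\,L .
\]
This Lie algebra acts on power series of graphs by derivations.

\subsubsection{\bf Theorem}\label{thm:A}
{\em For all $c,d\in\Z$ and every homogeneous Maurer--Cartan element $\Phi$, the map $F$ extends to a quasi-isomorphism of dg Lie algebras}
\[
\widetilde F\colon\big(\fw\ltimes\GCor[[\hbar]],\,[\Phi,\ ]\big)\longrightarrow\Der(\wHo^\Phi_{c,d}).
\]

\medskip
Now take $\Phi=\Phi^\diamond$. Let $\fc_N$ be Kontsevich's complex of connected undirected graphs, $C_s$ the $s$-gon (so $C_1$ is the tadpole), and $\vartheta_k$ the graph with two vertices and $k$ parallel edges. Put
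\begin{equation}\label{eq:data}
\begin{array}{llll}
N\text{ even:}& \ell=1,& |\hbar|=N,& \mu=\hbar\, C_1;\\[1mm]
N\text{ odd:}& \ell=2,& |\hbar|=2N-2,& \mu=\sum_{k\geq1}\frac{\hbar^k}{(2k+1)!}\,\vartheta_{2k+1}.
\end{array}
\end{equation}
All our complexes are graded by the \emph{reduced genus} $\lambda$, which is the genus minus $\ell$ times the power of $\hbar$. Let $\sH_+$ be the part of $H(\Der(\wHo^\diamond_{c,d}))$ with $\lambda>0$. Let $T$ be the derivation which multiplies the $(m,n)$-corolla of weight $a$ by $m+n+2\ell a-2$.

\subsubsection{\bf Theorem}\label{thm:B}
{\em Let $c,d\in\Z$.
\begin{itemize}
\item[(i)] $\Der(\wHo^\diamond_{c,d})$ is quasi-isomorphic as a dg Lie algebra to $\big(\fw\ltimes\fc_N[[\hbar]],\,\delta+[\mu,\ ]\big)$.
\item[(ii)] Its cohomology is $\K[[\hbar]]T\ltimes\sH_+$. Every homogeneous class in $\sH_+$ is killed by a power of $\hbar$, and there is an exact sequence
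\[
0\to\K[[\hbar]]\,\dd\Phi^\diamond\to H(\GCor[[\hbar]])\xrightarrow{\ F\ }H(\Der(\wHo^\diamond_{c,d}))\to\K[[\hbar]]T\to0 .
\]
\item[(iii)] For $N$ even, let $\sG\subset\fc_N$ be spanned by the tadpole-free graphs with at least three vertices, and let $\nabla\colon\sG\to\sG$ add an edge in all possible ways. Then $\sH_+\cong H(\ker\nabla,\delta)$ as Lie algebras.
\end{itemize}}

\subsubsection{\bf Theorem}\label{thm:C}
{\em \begin{itemize}
\item[(i)] If $N\leq1$, then $\sH_+^k=0$ for all $k\leq1$.
\item[(ii)] If $N\geq3$ and $k\geq0$, then $\sH_+^k$ is a product of copies of $\K$, one in reduced genus $1+\ell j$ for each $j\geq1$ with $k+j|\hbar|\equiv N+2\bmod4$.
\item[(iii)] If $N=2$, then $\sH_+^{<0}=0$, $\ \sH_+^0\cong\grt$, $\ \sH_+^1\cong H^1(\GC_2)$ and $\sH_+^2\cong\hbar\,\grt\oplus H^2(\GC_2)$.
\end{itemize}}

\subsection{Some applications}\label{sec:table}
The groups $H^0$ and $H^1$ of $\Der(\wHo^\diamond_{c,d})$ are the infinitesimal homotopy automorphisms and the infinitesimal deformations of the properad. We call the properad \emph{rigid} if $H^1=0$. The Main Theorems give the following table.
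\[
\begin{array}{l|c|c}
N=c+d& H^0& H^1\\ \hline
N<0& \K T& 0\\
N=0,1& \K[[\hbar]]T& 0\\
N=2& \K T\ltimes\grt& H^1(\GC_2)\\
N=3,7,11,\dots& \K T& \prod_{j\geq1}\K\\
N=4,5,8,9,\dots& \K T& 0\\
N=6,10,14,\dots& \K T\ltimes\mathfrak a& 0
\end{array}
\]
Here $\mathfrak a$ is abelian, with one generator in each odd reduced genus $\geq3$. In particular, the properad of involutive Lie bialgebras is rigid for every even $N\neq2$, and so is the properad of quantizable odd Lie bialgebras of \cite{KMW}, which has $N=1$. The entry $H^0$ for $N=2$ agrees with \cite{CMW,MW}.

We do not prove rigidity in the classical case $N=2$. The table shows that it is equivalent to the conjecture $H^1(\GC_2)=0$. To our knowledge this conjecture is still open, although the structure of $H^0(\GC_2)=\grt$ has recently been determined \cite{O,Wi4}.

\subsection{Some notation}
The field $\K$ has characteristic zero. Statements about $\lambda$-graded objects refer to their homogeneous components. Brackets are taken between homogeneous elements, and a total complex is the direct product of its components. Every filtration below is finite or complete in each degree and reduced genus. Hence quasi-isomorphisms can be detected on associated graded complexes, and the cohomology of an associated graded complex bounds the dimension of the cohomology from above.

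\subsection{Remark}
The new ingredient is Proposition \ref{prop:key}. Its proof combines the skeleton method of \cite[\S4.1]{MW} with the argument by which an external vertex is removed in the operad of graphs \cite{LV}. Two group-like decorations of vertices, as in Step 1 of that proof, are used for hairy graphs in \cite{TW,TZ}. The differential $\delta+\hbar\nabla$ goes back to \cite{MW2}, and Theorems \ref{thm:B} and \ref{thm:C} depend on the acyclicity results of \cite{KWZ}.

\section{\bf Graph complexes and properads of Lie bialgebras}

\subsection{Graph complexes}\label{sec:facts}
Signs and orientations are those of \cite{Wi1,Wi2}. The dg Lie algebra $\fc_N$ consists of series of connected undirected graphs, with tadpoles and vertices of any valence allowed. Its subalgebra $\GC_N$ is spanned by graphs with all vertices at least trivalent. The dg Lie algebra $\fcor$ consists of series of \emph{oriented graphs}, meaning connected directed graphs without directed cycles. A vertex with exactly one input and one output is called \emph{passing}. The subalgebra $\GCor$ is spanned by graphs in which every vertex has at least two inputs or at least two outputs.

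The bracket is the commutator of the insertion of graphs into vertices. The differential is $\delta=[e,\ ]$, where $e$ is the graph with two vertices and one edge. A graph with $V$ vertices and loop order $g$ has degree
\[
V-1+(1-N)g\ \text{ in }\fc_N,\qquad V-1-Ng\ \text{ in }\fcor .
\]
Changing $N$ by $2$ only regrades these Lie algebras. We use the following known results.

\begin{itemize}
\item[(A)] \cite{Wi1} One has $H(\fc_N)=H(\GC_N)\oplus\bigoplus_{s\equiv 2N+1\bmod4}\K C_s$. The subcomplex of tadpole-free graphs has the same cohomology, except that $C_1$ is missing. Moreover $H^{<0}(\GC_2)=0$ and $H^0(\GC_2)\cong\grt$.
\item[(B)] \cite{Wi2,MWW} The dg Lie algebras $\GCor$, $\fcor$ and $\fc_N$ are connected by quasi-isomorphisms of dg Lie algebras which preserve a grading by loop order.
\item[(C)] \cite[\S3 and Theorem 2]{KWZ} The series $\mu$ in \eqref{eq:data} is a Maurer--Cartan element. For $N$ even, $[C_1,\ ]$ restricts to $\nabla$ on $\sG$, the complex $(\sG,\nabla)$ is acyclic, and the tadpole-free part of $\fc_N$ is acyclic for $\delta+\nabla$. For $N$ odd, the cohomology of $(\fc_N,\delta+[\mu|_{\hbar=1},\ ])$ is one-dimensional and is spanned by $\dd\mu|_{\hbar=1}$.
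\item[(D)] \cite[Corollary 4.4]{Wi3}, see also \cite[\S1.2]{TZ}. The operator $\nabla$ induces the zero map on $H(\GC_2)$.
\end{itemize}
The last assertion of (C) also holds for $N$ even, where $\dd\mu=C_1$. Indeed, filter the quotient by the tadpole-free subcomplex by loop order and apply (A). Fact (D) is needed only for Theorem \ref{thm:C}(iii).

\subsection{Homogeneous Maurer--Cartan elements}\label{sec:MC}
Fix an integer $\ell\geq1$ and an even degree $|\hbar|$. Let $\fg=\prod_{g\geq0}\fg_g$ be a dg Lie algebra graded by loop order, and give $\hbar^k\fg_g$ the reduced genus $g-\ell k$. A Maurer--Cartan element $\phi=\sum_{k\geq1}\hbar^k\phi_k$ is \emph{homogeneous} if its reduced genus is $0$. We set
\[
\fg^\phi:=\big(\fw\ltimes\fg[[\hbar]],\ \delta+[\phi,\ ]\big),\qquad \delta\fw=0 .
\]
The differential is $\K[[\hbar]]$-linear and sends $w\in\fw$ to $-w(\phi)$. The element $\dd$ has reduced genus $\ell$. The element
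\[
\tau:=L-\ell\hbar\dd
\]
acts on $\fg[[\hbar]]$ by the reduced genus, so it is closed. Note that $\fw=\K[[\hbar]]\tau\oplus\K[[\hbar]]\dd$.

For $\fg=\GCor$ we write $\Phi=e+\phi$, so that $[\Phi,\Phi]=0$, and we call $\Phi$ homogeneous as well. With $\ell$ and $|\hbar|$ as in \eqref{eq:data}, the two main examples are these.
\begin{itemize}
\item For $N$ even, $\Phi^\diamond=\sum_{k\geq1}\frac{\hbar^{k-1}}{k!}\theta_k$, where $\theta_k$ has two vertices and $k$ parallel directed edges \cite{CMW}. (In \cite{MW} the factorials are absorbed into the graphs.)
\item For $N$ odd, $\Phi^\diamond=e+\hbar\Upsilon_4+\hbar^2\Upsilon_6+\cdots$ is the Kontsevich--Shoikhet element \cite[\S4.3]{MW}, \cite[\S3.1]{KMW}. Here $\Upsilon_{2k+2}$ has $2k+2$ vertices and loop order $2k$.
\end{itemize}
In both cases the coefficient of $\hbar$ is a non-zero cohomology class \cite{Wi2}.

\subsection{The properads $\Ho^\Phi_{c,d}$}
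Let $\mathcal P$ be the free properad generated by corollas with $m\geq1$ outputs, $n\geq1$ inputs and \emph{weight} $a\geq0$, where $(m,n,a)\neq(1,1,0)$. Such a corolla has degree $1+c(1-m)+d(1-n)-a|\hbar|$ and spans the representation $\mathit{sgn}_m^{\otimes|c|}\otimes\mathit{sgn}_n^{\otimes|d|}$. The \emph{genus} of a graph in $\mathcal P$ is its loop order plus $\ell$ times its total weight. Write $\widehat{\mathcal P}$ for the genus completion and set
\[
\sD:=\prod_{m,n\geq1}\big(\widehat{\mathcal P}(m,n)\otimes\mathit{sgn}_m^{\otimes|c|}\otimes\mathit{sgn}_n^{\otimes|d|}\big)^{\bS_m\times\bS_n}[1+c(1-m)+d(1-n)] .
\]
Elements of $\sD$ are series of oriented graphs with weighted vertices and unlabelled legs. The strand without vertices is included.

For $X\in\sD[[\hbar]]$, let $X^\circ$ be its part which is constant in $\hbar$ and has one input and one output leg. The remaining part defines a derivation $\hat X$ of $\widehat{\mathcal P}$, whose values on the generators of weight $a$ are given by the coefficient of $\hbar^a$. This derivation acts on $\sD[[\hbar]]$ coefficientwise. Let $S_a\in\sD$ be the sum of all corollas of weight $a$, and let $S=\sum_a\hbar^aS_a$. The normalization is such that
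\begin{equation}\label{eq:hat}
\hat X(S)=X-X^\circ .
\end{equation}

Oriented graphs act on $\sD[[\hbar]]$ as polydifferential operators. One places an element at each vertex and, for each edge, joins an output leg at its tail to an input leg at its head in all possible ways. Let $F(\Ga)$ be the result of placing $S$ at every vertex of $\Ga$; this is the map of \cite[\S\S3.3--3.4]{MW}. Let $\Ga'(X)$ be its derivative in the direction $X$. It is the sum, with Koszul signs, of the results of placing $X$ at one vertex and $S$ at all others. Both notations are extended $\hbar$-linearly. The Leibniz rule gives
\begin{equation}\label{eq:leibniz}
\hat X(F\Ga)=\Ga'(X-X^\circ),\qquad
F[\Ga_1,\Ga_2]=\Ga_2'(F\Ga_1)-(-1)^{|\Ga_1||\Ga_2|}\Ga_1'(F\Ga_2).
\end{equation}
The second formula fixes the overall sign of the bracket on graphs. Each vertex of a graph in $\GCor$ has two inputs or two outputs, so
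\begin{equation}\label{eq:nocirc}
\Ga'(X^\circ)=0\qquad\text{for }\Ga\in\GCor[[\hbar]].
\end{equation}

Put $Q:=F(\Phi)$. Since there is no $(1,1)$-corolla of weight $0$, we have $Q^\circ=0$. Therefore $\hat Q(Q)=\frac12F[\Phi,\Phi]=0$, and $\hat Q$ is a differential. We define $\Ho^\Phi_{c,d}:=(\mathcal P,\hat Q)$. For $\Phi=\Phi^\diamond$ this is the construction of $\Ho^\diamond_{c,d}$ in \cite{CMW,KMW}. The corollas of weight zero generate the dg subproperad $\Ho_{c,d}$.

\section{\bf Deformation complexes and oriented graph complexes}

\subsection{The deformation complex}
As in \cite[\S\S3.1--3.2]{MW}, derivations are allowed to take a value $X^\circ$ on an auxiliary $(1,1)$-generator. Thus $\Der(\wHo^\Phi_{c,d})=\sD[[\hbar]]$, with
\begin{equation}\label{eq:der}
[X,Y]=\hat X(Y)-(-1)^{|X||Y|}\hat Y(X),\qquad
\bd X=\hat Q(X)-(-1)^{|X|}\Phi'(X).
\end{equation}
The first term of $\bd$ acts on the vertices, and the second attaches new vertices to the legs. The differential is $\K[[\hbar]]$-linear. By \eqref{eq:leibniz} and \eqref{eq:nocirc}, $F$ is a morphism of dg Lie algebras from $(\GCor[[\hbar]],[\Phi,\ ])$ to this complex.

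\subsection{A map from $\fw\ltimes\GCor[[\hbar]]$ to $\Der(\wHo^\Phi_{c,d})$}
Let $\chi$ be the operator on $\sD$ which multiplies a graph with $m$ output and $n$ input legs by $\frac12(m+n-2)$. For $w=f_1\dd+f_2L\in\fw$ set
\[
O_w:=-f_1\dd+f_2\chi,\qquad \widetilde F(w):=O_wS ,
\]
and let $\widetilde F=F$ on $\GCor[[\hbar]]$. In particular $\widetilde F(\tau)=\frac12T$.

\subsubsection{\bf Proposition}
{\em The map $\widetilde F$ is a $\K[[\hbar]]$-linear morphism of dg Lie algebras.}

\begin{proof}
The operator $O_w$ commutes with $\hat X$ and kills $X^\circ$. So \eqref{eq:hat} gives
\begin{equation}\label{eq:one}
\hat X(O_wS)=O_wX .
\end{equation}
Next, for every $\Ga\in\fcor[[\hbar]]$ we have
\begin{equation}\label{eq:two}
\Ga'(O_wS)=O_wF(\Ga)+F(w\Ga).
\end{equation}
For $w=\dd$ this is the chain rule. For $w=L$ it is the identity $\sum_v\frac12(\mathrm{val}(v)-2)=g+\frac12(m+n-2)$, valid for any connected graph of loop order $g$ with $m+n$ legs. The general case follows by linearity.

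From \eqref{eq:leibniz}--\eqref{eq:two} we obtain, for $\Ga\in\GCor[[\hbar]]$,
\begin{align*}
[\widetilde Fw,F\Ga]&=\Ga'(O_wS)-O_wF(\Ga)=F(w\Ga),\\
\bd\widetilde Fw&=O_wQ-\Phi'(O_wS)=-F(w\Phi),\\
[\widetilde Fw_1,\widetilde Fw_2]&=-[O_{w_1},O_{w_2}]S=\widetilde F[w_1,w_2].
\end{align*}
The last equality holds because $w\mapsto-O_w$ is a morphism of Lie algebras.
\end{proof}

\subsubsection{\bf Remark}\label{rem:counter}
The second of these formulas gives
\[
F(\hbar^j\dd\Phi)=\bd(\hbar^j\dd S),\qquad j\geq0 .
\]
Let $N$ be even and $\Phi=\Phi^\diamond$. The cocycle $\hbar^j\dd\Phi^\diamond$ is a non-zero series of graphs with two vertices. The differential $[\Phi^\diamond,\ ]$ adds exactly one vertex, and $\GCor$ has no graphs with one vertex. So this cocycle is not exact, and $F$ is not injective on cohomology, contrary to \cite[Theorem 1.2.2]{MW}.

For $j\geq1$ the primitive $\hbar^j\dd S$ is a derivation in the ordinary sense, so the auxiliary generator plays no role. The proof sketch in \cite[\S4.2]{MW} misses the class $S_1$ of Proposition \ref{prop:key} below.

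\section{\bf Computation of the cohomology}

\subsection{The proof of Theorem \ref{thm:A}}
It suffices to show that $\widetilde F$ is a quasi-isomorphism modulo $\hbar$. There it becomes a map
\[
\K\dd\oplus\K L\oplus\GCor\longrightarrow\sD,\qquad \dd\mapsto-S_1,\quad L\mapsto\chi S_0 .
\]
Let $\sD_a\subset\sD$ be spanned by the graphs of total weight $a$. Then $\sD_0$ is a subcomplex, equal to $\Der(\wHo_{c,d})$. Theorem 1.2.1 of \cite{MW} says precisely that the map of subcomplexes $\K L\oplus\GCor\to\sD_0$ is a quasi-isomorphism. Passing to the quotients, we see that Theorem \ref{thm:A} reduces to the following statement.

\subsubsection{\bf Proposition}\label{prop:key}
{\em The cohomology of $\sD/\sD_0$ is one-dimensional and is spanned by $S_1$.}

\medskip
We first isolate the combinatorial part of the proof. Call a vertex \emph{ordinary} if its weight is zero, and \emph{special} otherwise. For $r\geq1$ let $\sE(r)$ be defined like $\sD$, except that each graph has exactly $r$ special vertices, which carry the labels $1,\dots,r$ instead of weights. Its differential splits an ordinary vertex off some vertex, or attaches an ordinary corolla to a leg, in both cases along a single new edge.

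\subsubsection{\bf Lemma}\label{lem:key}
{\em The total dimension of $H(\sE(r))$ is at most $(r-1)!$.}

\begin{proof}
A degree shift of the properad changes $(c,d)$ but changes neither $N$ nor $\sE(r)$. So we may assume $d=0$. Inputs are then symmetric, and ordinary corollas with one output have degree $1$.

The differential preserves the loop order and does not decrease the number of output legs. Let $\gr\,\sE(r)$ be the associated graded complex for the number of output legs. In it, only corollas with one output get attached to legs. We show that $\dim H(\gr\,\sE(r))=(r-1)!$.

\smallskip
\emph{Step 1: removing the input legs.}
Given a graph, erase its input legs. Then repeatedly erase ordinary vertices with no input and exactly one output, and finally smooth out the ordinary passing vertices. The result is the \emph{skeleton} of the graph. It is non-empty, because special vertices are never erased.

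Skeleta are exactly the oriented graphs with output legs and no input legs in which every vertex has an output, and every ordinary vertex has at least two inputs or at least two outputs. Let $\Sk(r)$ be the complex of series of skeleta. Its differential $\delta$ splits off an ordinary vertex in all ways which produce a skeleton. For a skeleton $\gamma$, let $G(\gamma)$ be the sum over all ways of attaching input legs so that every vertex has an input. We claim that
\[
G\colon\Sk(r)\longrightarrow\gr\,\sE(r)
\]
is a quasi-isomorphism.

By a \emph{forest} we mean a finite, possibly empty, collection of rooted trees made of ordinary vertices with one output, whose leaves are input legs. A single input leg, denoted by $x$, counts as a tree. Series of forests form the completed symmetric coalgebra $\For$ on the space of trees, and the empty forest is its element $1$.

The graphs with skeleton $\gamma$ arise as follows. One subdivides the edges and output legs of $\gamma$ by \emph{edge vertices}, and then plants a forest at every vertex. This forest must be non-empty at the edge vertices and at the \emph{sources} of $\gamma$, that is, its vertices without inputs. At these vertices the forest therefore lies in $\For/\K1$.

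Filter $\gr\,\sE(r)$ by the number of vertices of the skeleton. When a vertex is split, either both new vertices belong to the skeleton or the skeleton is unchanged. Attaching a corolla with one output never changes the skeleton. Hence the associated graded complex is a product, over all $\gamma$, of the $\mathrm{Aut}(\gamma)$-invariants of a complex $\sC_\gamma$ in which the vertices and edges of $\gamma$ are distinguishable. The differential of $\sC_\gamma$ has two parts.

The first part acts on each forest separately. It
\begin{itemize}
\item[(a)] splits a vertex of a tree;
\item[(b)] gathers two or more trees under a new root vertex;
\item[(c)] attaches a corolla to a leaf, with the sign opposite to (b) by \eqref{eq:der}.
\end{itemize}
It kills $1$. It also kills $\exp x$, on which (b) and (c) cancel.

These two elements form a basis of $H(\For)$. To see this, filter by the number $p$ of leaves, which removes (c). For $p=0$ and $p=1$ only $1$ and $x$ remain. For $p\geq2$ the single trees form a subcomplex. Gathering all trees under a new root is a bijection from the forests with at least two trees onto the single trees. So this part of the complex is the cone of an isomorphism, and is acyclic.

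The second part of the differential creates an edge vertex. It uses the coproduct of $\For$ either to divide an edge vertex in two, or to move a non-empty part of the forest at a vertex of $\gamma$ onto an adjacent edge or leg. It also attaches an edge vertex with forest $y:=\exp x-1$ to the free end of an output leg.

Let $\sC'_\gamma\subset\sC_\gamma$ be spanned by the configurations in which edge vertices and sources carry $y$, while each other vertex carries $1$ or $\exp x$. Since $1$ and $\exp x$ are group-like cocycles, $\sC'_\gamma$ is a subcomplex. Filter by the number of edge vertices, and then by the number of input legs. The computation of $H(\For)$ and the K\"unneth formula then show that $\sC'_\gamma\subset\sC_\gamma$ is a quasi-isomorphism.

Give a vertex of $\gamma$ the \emph{state} $0$ if it carries $1$, and the state $1$ otherwise. Give the free ends of output legs the state $1$. The differential of $\sC'_\gamma$ preserves all states. For fixed states it is a tensor product of complexes, one for each edge and each output leg of $\gamma$.

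If the two ends have states $\alpha$ and $\beta$, the corresponding factor has a basis $y^j$, $j\geq0$, where $j$ counts the edge vertices. These vertices are odd, so the differential is the cobar differential
\[
y^j\longmapsto\pm\Big(\alpha+\sum_{i=1}^j(-1)^i+(-1)^{j+1}\beta\Big)y^{j+1}.
\]
The coefficient in parentheses is $\alpha-\beta$ for $j$ even and $\alpha+\beta-1$ for $j$ odd. Thus the factor is acyclic if $\alpha\neq\beta$, and has cohomology $\K y^0$ if $\alpha=\beta$. Since $\gamma$ is connected and has a source, only the constant state $1$ contributes. So $H(\sC_\gamma)$ is one-dimensional, spanned by $G(\gamma)$.

In particular, the terms of the differential of $G(\gamma)$ which preserve the skeleton cancel. The other terms add up to $G(\delta\gamma)$, because $\exp x$ is group-like. So $G$ is a morphism of complexes. It is a quasi-isomorphism on the associated graded complexes, which proves the claim.

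\smallskip
\emph{Step 2: removing a special vertex.}
Let $v$ be the special vertex labelled $r$. If $v$ is univalent, its only half-edge is an output, and $v$ cannot be split. Let $W\subset\Sk(r)$ be spanned by the skeleta in which $v$ is not univalent. Let $U$ be spanned by those in which $v$ is univalent and its edge ends at an ordinary vertex. Then $\delta U\subset U$ and $\delta W\subset W\oplus U$.

The component $W\to U$ of $\delta$ hands all half-edges of $v$ to a new ordinary vertex $u$ and adds the edge $v\to u$. The vertex $v$ is not univalent exactly when $u$ gets at least two inputs or at least two outputs. So this component is bijective, with inverse given by contracting that edge. Hence $W\oplus U$ is an acyclic subcomplex.

In the quotient, $v$ is univalent, and its output is either a leg or an edge to another special vertex. For $r=1$ this leaves a single graph. For $r\geq2$ the first case is excluded by connectedness, and erasing $v$ identifies the quotient with $r-1$ shifted copies of $\Sk(r-1)$. By induction, $\dim H(\Sk(r))=(r-1)!$.
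\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
The differential of $\sD$ does not increase the total weight. The filtration by total weight is finite in each genus, and only the term $e$ of $\Phi$ contributes to the associated graded differential $\bd_0$. It suffices to show that $H(\sD_1,\bd_0)=\K S_1$ and that $H(\sD_a,\bd_0)=0$ for $a\geq2$.

Joining two graphs by one edge defines a Lie bracket $\{\ ,\ \}$ on $\sD[-1]$, the convolution bracket. The elements $S_a$ are odd in this Lie algebra, and $\bd_0$ is a derivation of it. By \eqref{eq:der}, up to an overall sign,
\[
\bd_0S_a=\frac12\sum_{b=0}^{a}\{S_b,S_{a-b}\}-\{S_a,S_0\}=\frac12\sum_{b=1}^{a-1}\{S_b,S_{a-b}\},\qquad a\geq1 .
\]
Let $\ff$ be the free Lie algebra on odd generators $S_1,S_2,\dots$ with this differential. We obtain a weight-preserving morphism $\ff\to\bigoplus_{a\geq1}\sD_a[-1]$, and we claim that it is a quasi-isomorphism.

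Filter the source by the number $r$ of letters and the target by the number $r$ of special vertices. The associated graded map comes from a map $\ff(r)\to\sE(r)[-1]$ by assigning positive weights to the labels and taking $\bS_r$-coinvariants. Here $\ff(r)$ is the multilinear part of a free Lie algebra on $r$ letters. It has dimension $(r-1)!$ and zero differential.

This map is injective. Indeed, its component with one input and one output leg consists of strings of passing special vertices, and it is the standard embedding of Lie words into associative words. The image consists of graphs without ordinary vertices, whereas every term of a coboundary has an ordinary vertex. So $\ff(r)$ injects into the cohomology, and Lemma \ref{lem:key} shows that it is the whole cohomology. The claim follows.

Finally, by the Poincar\'e--Birkhoff--Witt theorem, the complex $\ff$ is a direct summand of its enveloping algebra. This is the tensor algebra on the $S_a$, with differential $S_a\mapsto\sum_bS_bS_{a-b}$. Its weight $a$ part has a basis indexed by the subsets of $\{1,\dots,a-1\}$, and is the augmented cochain complex of a simplex. It is therefore acyclic for $a\geq2$. Hence $H(\ff)=\K S_1$.
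\end{proof}

\subsection{The proof of Theorem \ref{thm:B}}
From now on $\Phi=\Phi^\diamond$, and $\ell$, $|\hbar|$, $\mu=\sum_k\hbar^k\mu_k$ are as in \eqref{eq:data}.

\subsubsection{\bf Lemma}\label{lem:unique}
{\em Every homogeneous Maurer--Cartan element $\nu=\sum_k\hbar^k\nu_k$ of $\fc_N[[\hbar]]$ has the form $\nu_k=\kappa^k\mu_k$ for some $\kappa\in\K$.}

\begin{proof}
The coefficient $\nu_k$ has loop order $\ell k$ and degree $1-k|\hbar|$. For $N$ even, the degree formula forces its graphs to have $2-k$ vertices. So $\nu$ is a multiple of $\hbar C_1$.

For $N$ odd, the graphs have two vertices. Tadpoles vanish in this parity, so $\nu_k$ is a multiple of $\vartheta_{2k+1}$. Define $\kappa$ by $\nu_1=\kappa\mu_1$, and suppose that $k\geq2$ and $\nu_j=\kappa^j\mu_j$ for all $j<k$. The Maurer--Cartan equation shows that $\nu_k-\kappa^k\mu_k$ is $\delta$-closed.

Now consider the triangle whose sides have multiplicities $1$, $2$ and $2k-1$. It is non-zero, since no symmetry permutes its vertices. Its only contractible edge is the simple one, and contracting that edge gives $\vartheta_{2k+1}$. Hence $\delta\vartheta_{2k+1}\neq0$, and so $\nu_k=\kappa^k\mu_k$.
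\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(i)]
Let $q\colon\fg\to\mathfrak h$ be a quasi-isomorphism of dg Lie algebras which preserves the loop order. For homogeneous $\phi$, the induced map $\fg^\phi\to\mathfrak h^{q(\phi)}$ is a quasi-isomorphism, as one sees modulo $\hbar$.

Homogeneous Maurer--Cartan elements are the Maurer--Cartan elements of the pronilpotent algebra $\prod_{k\geq1}\hbar^k\fg_{\ell k}$. By the Goldman--Millson theorem for complete filtrations \cite{DR}, $q$ induces a bijection on their gauge equivalence classes. A gauge transformation $\xi$ from $\phi$ to $\phi'$ gives an isomorphism $\exp(\mathrm{ad}_\xi)\colon\fg^\phi\to\fg^{\phi'}$. This isomorphism is $\K[[\hbar]]$-linear and fixes $\tau$.

Start from Theorem \ref{thm:A} and transport $\Phi^\diamond-e$ along the quasi-isomorphisms (B). We arrive at $\fc_N^\nu$ for some homogeneous $\nu$. The cohomology class of the coefficient of $\hbar$ stays non-zero at each step, so $\kappa\neq0$ in Lemma \ref{lem:unique}. Rescaling $\hbar$ then identifies $\fc_N^\nu$ with $\fc_N^\mu$.
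\end{proof}

As a complex, $\fc_N^\mu=\K[[\hbar]]\tau\oplus\sB$, where the first summand has zero differential and
\[
\sB:=\K[[\hbar]]\dd\ltimes\fc_N[[\hbar]] .
\]
Modulo $\hbar$, the differential of $\sB$ sends $\dd$ to $-\mu_1$. Therefore
\begin{equation}\label{eq:Hbar}
\bar H:=H(\sB/\hbar\sB)=H(\fc_N)/\K\mu_1 .
\end{equation}

\subsubsection{\bf Proposition}\label{prop:acyclic}
{\em The complex $\sB[\hbar^{-1}]$ is acyclic, and it coincides with $\sB$ in reduced genus $\lambda\leq0$.}

\begin{proof}
Fix $\lambda$ and set $\hbar=1$. The graphs then form the direct summand of $(\fc_N,\delta+[\mu|_{\hbar=1},\ ])$ with loop order congruent to $\lambda$ modulo $\ell$. If $\ell$ does not divide $\lambda$, this summand is acyclic by (C), and there is nothing else. If $\ell$ divides $\lambda$, its cohomology is spanned by $\dd\mu|_{\hbar=1}$. In that case there is exactly one further generator $\hbar^j\dd$, and it kills this class.

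The second assertion holds because loop orders are non-negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(ii) and (iii)]
By the Proposition, $H(\sB)$ lives in reduced genus $\lambda>0$, whereas $\K[[\hbar]]\tau$ lives in $\lambda\leq0$. So $H(\sB)=\sH_+$. Multiplication by $\hbar$ lowers $\lambda$, so every homogeneous class of $\sH_+$ is torsion.

Consider the long exact sequence of the extension
\[
0\to\GCor[[\hbar]]\to\fw\ltimes\GCor[[\hbar]]\to\fw\to0 .
\]
The module $\fw$ is torsion-free, so $\sH_+$ maps to zero in it. Thus the cohomology of the middle term has image $\K[[\hbar]]\tau$ in $\fw$, and the kernel is the ideal $\sH_+$. The connecting map is therefore injective on $\K[[\hbar]]\dd$, which it sends onto $\K[[\hbar]]\dd\Phi^\diamond$. This proves (ii).

Let $N$ be even. We have inclusions of dg Lie algebras
\[
(\ker\nabla,\delta)\subset(\sG[[\hbar]],\delta+\hbar\nabla)\subset\sB .
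\]
The non-zero tadpole-free graphs with fewer than three vertices are the single vertex and $e$, and they span an acyclic direct summand. By (A) and \eqref{eq:Hbar}, the second inclusion is thus a quasi-isomorphism modulo $\hbar$, hence a quasi-isomorphism.

For the first inclusion, fix $\lambda$ and filter by the number of vertices. The degree then fixes the number of edges, so the filtration is finite in each degree. The associated graded complex of $\sG[[\hbar]]$ is
\[
\sG_\lambda\xrightarrow{\ \nabla\ }\sG_{\lambda+1}\xrightarrow{\ \nabla\ }\cdots,
\]
where the index is the loop order. By (C) its cohomology is $\ker\nabla\cap\sG_\lambda$. This proves (iii).
\end{proof}

\subsection{The proof of Theorem \ref{thm:C}}
Proposition \ref{prop:acyclic} gives
\[
\sH_+^k\cong H^{k-1}\big(\sB[\hbar^{-1}]/\sB\big).
\]
In each reduced genus, the filtration of this quotient by powers of $\hbar$ is finite. Its spectral sequence has first page
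\[
E_1=\bigoplus_{j\geq1}\hbar^{-j}\bar H ,
\]
and all its differentials strictly increase the loop order. By (A), $\bar H$ is spanned by the polygons $C_s$ with $s\geq3$ and $s\equiv2N+1\bmod4$, and by classes from $\GC_N$. The polygon $C_s$ has loop order $1$ and degree $s-N$. The classes from $\GC_N$ have loop order at least $2$.

\smallskip
(i) Let $N\leq1$, so that $|\hbar|\leq0$. A graph of loop order $g\geq1$ has degree $V-1+(1-N)g\geq1$. For $N=1$ this uses $V\geq2$, which holds because tadpoles vanish. So $E_1$ lives in degrees $\geq1$, and $\sH_+^k=0$ for $k\leq1$.

\smallskip
(ii) Let $N\geq3$, so that $|\hbar|>0$. A graph in $\GC_N$ has at most $2g-2$ vertices, so its degree is at most $(3-N)g-3\leq-3$. Hence in degrees $\geq-1$ the page $E_1$ is spanned by the classes $\hbar^{-j}C_s$. These have the smallest loop order occurring in $\bar H$, so no differential hits them. They support no differential either, since the only possible targets are again polygons.

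The class $\hbar^{-j}C_s$ has reduced genus $1+\ell j$, and it has degree $k-1$ exactly when $s=k+N-1+j|\hbar|$. For $k\geq0$ this integer is at least $3$. The condition $s\equiv2N+1\bmod4$ then reads $k+j|\hbar|\equiv N+2\bmod4$.

\smallskip
(iii) Let $N=2$, and use the $\hbar$-adic spectral sequence of $\sB$ itself. Its first page is $\bar H[[\hbar]]$, with $|\hbar|=2$. By (A) we have $\bar H^{<0}=0$ and $\bar H^k=H^k(\GC_2)$ for $k\leq2$. The first differential is $\hbar\nabla$, which vanishes on these classes by (D).

For $p\geq2$, the $p$-th differential lowers the degree in $\bar H$ by $2p-1\geq3$. So it can be non-zero only on classes of total degree at least $3$. The terms of total degree $\leq2$ therefore all survive. They are $\grt$, $H^1(\GC_2)$ and $\hbar\,\grt\oplus H^2(\GC_2)$, in degrees $0$, $1$ and $2$. \qed

\subsection{Some applications}

\subsubsection{\bf Corollary}
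{\em The table in \S\ref{sec:table} holds. For $N=3,7,11,\dots$ one also has $H^2(\Der(\wHo^\diamond_{c,d}))=0$, so every infinitesimal deformation is unobstructed.}

\begin{proof}
The class $\hbar^jT$ has the even degree $j|\hbar|$, and $|\hbar|=0$ exactly when $N=0,1$. With Theorem \ref{thm:C}(i) and (iii), this gives the rows with $N\leq2$.

For $N\geq3$, the congruence in Theorem \ref{thm:C}(ii) becomes
\[
k\equiv2,\qquad k\equiv3,\qquad k+2j\equiv0,\qquad k\equiv1\pmod 4
\]
for $N\equiv0,1,2,3\bmod4$ respectively. In the third case $\sH^0_+$ has one generator in each odd reduced genus $\geq3$. It is abelian, because the bracket of two generators has even reduced genus. In the fourth case $\sH_+^2=0$ and $|\hbar|\geq4$, so $H^2=0$.
\end{proof}

\subsubsection{\bf On the effect of involutivity}
By (A), (B) and \cite[Theorem 1.2.1]{MW}, the polygon $C_{N+1}$ gives a non-trivial infinitesimal deformation of $\wHo_{c,d}$ for $N=0,4,8,\dots$. The Corollary shows that the involutive properad has no such deformation.

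For $N=2$ the two properads have isomorphic spaces of infinitesimal deformations, both equal to $H^1(\GC_2)$. Their obstruction spaces differ: by Theorem \ref{thm:C}(iii), the involutive one contains the additional infinite-dimensional summand $\K\hbar T\oplus\hbar\,\grt$.

\end{document}
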